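\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rk}{rk}

\title{Anzahl theorems for subspaces in prescribed position to two subspaces of a quadratic space}
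\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Given two arbitrary subspaces $\pi_1$ and $\pi_2$ of a quadratic space over an arbitrary finite field, we determine the number of subspaces of a prescribed isometry class that meet $\pi_1$ and $\pi_2$ in prescribed dimensions. In particular, we count the non-singular common complements of $\pi_1$ and $\pi_2$. De Boeck and Van de Voorde counted the non-singular complements of one subspace in odd characteristic, and found polynomials in $q$ depending only on dimensions and types. For two subspaces there is no such formula. The answer is read off from an Euler product in two variables. For subspaces in general position it is a linear combination of the coefficients of the zeta functions of two hyperelliptic curves.
\end{abstract}

\section{Introduction}

The classical Anzahl theorems give the number of subspaces of each isometry class in a finite quadratic space, see \cite{ht,wan}. The recognition of classical groups led Glasby, Ihringer, Mattheus, Niemeyer and Praeger \cite{gim,gnp,gnp2} to estimate how often two non-singular subspaces have a direct and non-singular sum. De Boeck and Van de Voorde replaced these estimates by exact formulae, for symplectic and Hermitian forms in \cite{dv1} and for quadratic forms in odd characteristic in \cite{dv2}. The main theorem of \cite{dv2} fixes one subspace $\pi$ and counts the non-singular subspaces $\sigma$ of a given type for which $\pi+\sigma$ is direct and non-singular of a given type. Its core is the case where $\sigma$ is a complement of $\pi$; the other cases follow by summing over the span.

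Here we fix \emph{two} subspaces $\pi_1,\pi_2$. Our main result, Theorem \ref{th:main}, gives the number of subspaces $\sigma$ of a prescribed isometry class with $\dim(\sigma\cap\pi_1)=d_1$ and $\dim(\sigma\cap\pi_2)=d_2$. There is no hypothesis on the characteristic, on the form, on the relative position of $\pi_1$ and $\pi_2$, or on the class of $\sigma$. The complementary case of \cite{dv2} is the special case $\pi_1=\pi_2$, $d_1=d_2=0$. We also count the subspaces that have prescribed isometry classes for two arbitrary quadratic forms (Theorem \ref{th:forms}). Every number in the main theorem of \cite{dv2} is an instance of that count, up to a classical factor (Remark \ref{rem:source}).

The second subspace changes the nature of the answer. For example, the number of secant lines to a quadric in $\mathrm{PG}(3,q)$ that are skew to two given lines involves the number of points of an elliptic curve, and is not determined by the types of the spaces involved (Example \ref{ex:lines}). Our formulae are accordingly longer than those of \cite{dv2}, which remain the more convenient ones when $\pi_1=\pi_2$. We do not prescribe the types of the two spans $\pi_1+\sigma$ and $\pi_2+\sigma$ simultaneously when these are proper subspaces.

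Hyperelliptic curves are known to govern smooth intersections of two quadrics. Weil \cite{weil} counted the points of such an intersection, and Reid \cite{reid} described its maximal subspaces. For subspaces of other dimensions, see \cite{cvx,belmans} for the cohomology and \cite{js} for the number of lines. Our method comes from the theory around the Siegel--Weil formula \cite{weil2}. We use a graded version of the expression of a local density as a sum over overlattices \cite{kitaoka,cy}, and an Eisenstein series that counts subbundles as in \cite{harder}. We prove the versions that we need.

Section \ref{sec:prelim} contains the background, and Section \ref{sec:counts} introduces the series in which the results are expressed. The main theorems are proved in Section \ref{sec:main}. In Section \ref{sec:prop} we evaluate them for subspaces in general position. Two calculations are deferred to Appendix \ref{ap}.

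\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is an arbitrary prime power. A \emph{quadratic space} is a finite-dimensional $\F_q$-vector space with a quadratic form $Q$. Orthogonality refers to the polar form $Q(v+w)-Q(v)-Q(w)$.

\begin{definition}
The \emph{radical} of a quadratic space $M$ is $\rad M=\{v\in M^\perp\mid Q(v)=0\}$. We call $M$ \emph{$i$-singular} if $\dim\rad M=i$, \emph{non-singular} if $i=0$, and \emph{totally singular} if $Q=0$. The \emph{type} of $M$ is $1$, $0$ or $-1$ according as $M/\rad M$ is hyperbolic, parabolic or elliptic. The zero space is hyperbolic.
\end{definition}

An \emph{isometry} is a linear map preserving the forms; it need not be injective, but its kernel lies in the radical. We write $\mathrm O(M)$ for the group of bijective isometries of $M$, $M^-$ for $M$ with the form $-Q$, $H^h$ for the hyperbolic space of dimension $2h$, and $0^i$ for the totally singular $i$-space.

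\begin{definition}
We put $(x)_m=\prod_{i=0}^{m-1}(1-q^ix)$ for $m\geq0$, and $(x)_{-1}=(1-x/q)^{-1}$. The Gaussian coefficient in base $q$ is $\gs ba$, and $\mu_a=(-1)^aq^{\binom a2}$. The letters $u_1,u_2$ denote variables, and $u=u_1u_2$. We also write $u_+=u_1$ and $u_-=u_2$.
\end{definition}

Recall that $\mu_a$ is the M\"obius function of an interval of length $a$ in a lattice of subspaces.

We will use vector bundles on the projective line $X$ over $\F_q$ with coordinates $(s:t)$. We declare $s$ even and $t$ odd, and put $z=t/s$ and $y=z^2$.

\begin{definition}
A \emph{graded sheaf} on $X$ consists of finitely generated $\mathbb Z/2$-graded modules over $\F_q[z]$ and $\F_q[z^{-1}]$, glued over $\F_q[z,z^{-1}]$. Its cohomology has even and odd parts $H^i_+$ and $H^i_-$, with Euler characteristics $\chi_+$ and $\chi_-$. We put
\[
\|\cE\|=u_1^{-\chi_+(\cE)}u_2^{-\chi_-(\cE)}.
\]
For a graded bundle $\cE$, we let $\tr_0\cE$ be the even dimension minus the odd dimension of its fibre at $z=0$, and similarly $\tr_\infty\cE$.
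\end{definition}

These are the sheaves equivariant under the group scheme of square roots of unity, and they make sense in characteristic two as well. \emph{All sheaves, subsheaves and lattices below are graded.} The line bundles are the $\cO(d)$, which have $\tr_0=1$ and $\tr_\infty=(-1)^d$, and their parity shifts. Every bundle is a direct sum of line bundles. Indeed, by Grothendieck's theorem a homogeneous section of $\cE(-d)$, with $d$ maximal, spans a direct summand, and the even part of a retraction is again a retraction. Checking on line bundles, we obtain
\begin{equation}\label{eq:rr}
\chi_\pm(\cE)=\tfrac12(\deg\cE+\rk\cE)\pm\tfrac14(\tr_0\cE+\tr_\infty\cE).
\end{equation}
Let $\omega$ be the canonical bundle and $\cM=\omega(-1)$, a line bundle of degree $-3$ with $\tr_\infty\cM=1$. As $H^1(\omega)$ is spanned by the even class $dz/z$, Serre duality respects the grading. In particular $\|\cE^*\otimes\cM\|=\|\cE(1)\|^{-1}$.

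A \emph{place} is a closed point $x$ of the projective line with coordinate $y$, and $\cE_x$ is the completion of $\cE$ above $x$. For $x\neq0,\infty$ the element $z$ is a unit, so $\cE_x$ is determined by its even part. This is a lattice of rank $\rk\cE$ over a discrete valuation ring with residue field $\F_{q^{\deg x}}$, and its reduction is what we call the fibre at $x$. We will use that
\begin{equation}\label{eq:zeta}
\prod_{x}(1-v^{\deg x})=(1-v)(1-qv).
\end{equation}

\section{Preliminary counting results}\label{sec:counts}

\subsection{$t_l(M)$ and $P(M;v)$}

Let $t_l(M)$ be the number of totally singular $l$-spaces in $M$. These numbers are classical \cite{ht}: if $M$ is non-singular of dimension $m$ and type $\delta$, then
\[
t_l(M)=\prod_{i=0}^{l-1}\frac{q^{m-2i-1}-1+\delta(q-1)q^{m/2-i-1}}{q^{i+1}-1},\qquad
t_l(M\perp0^i)=\sum_{c}\gs ic q^{(l-c)(i-c)}t_{l-c}(M).
\]

\begin{definition}
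For an $i$-singular $m$-space $M$ of type $\delta$ over $\F_q$ we put
\[
P(M;v)=\frac{1+\delta q^{(m+i)/2}v}{1+v}\prod_{0\leq l<(m+i)/2}(1-q^{2l}v^2).
\]
For a space over an extension field, $q$ is replaced by the order of that field.
\end{definition}

This is a polynomial with constant term $1$. It does not change when the form is scaled, and
\begin{equation}\label{eq:P}
P(M\perp0^1;v)=P(M\perp H^1;v)=(1-v)(1+qv)P(M;qv).
\end{equation}

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item[(i)] For $h\geq m=\dim M$ there are $q^{2hm-\binom{m+1}2}P(M;q^{-h})$ injective isometries $M\to H^h$.
\item[(ii)] Let $M_+\times M_-\to\F_q$ be a bilinear map of rank $\rho$, with $\dim M_\pm=m_\pm$ and $h\geq m=m_++m_-$. It is the pull-back of the standard product under exactly $q^{hm-m_+m_-}(q^{-h})_{m-\rho}$ pairs of injective maps $M_\pm\to\F_q^h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $v=q^{-h}$.

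(i) The space $H^h$ has $q^{2h-1}(1-v)(1+qv)$ non-zero singular vectors $w$. Each has $q^{2h-2}$ hyperbolic partners, and $w^\perp/\langle w\rangle\cong H^{h-1}$. Every map from an $(m-1)$-space to this quotient has $q^{m-1}$ lifts. So \eqref{eq:P} and induction settle the cases $M=M_0\perp0^1$ and $M=M_0\perp H^1$. Otherwise $M$ is anisotropic and $m\leq2$. For $m=1$ the count is $q^{h-1}(q^h-1)$. For $m=2$ Witt's theorem gives $|\mathrm O^+_{2h}(q)|/|\mathrm O^-_{2h-2}(q)|=q^{4h-3}(1-v)(1-qv)$.

(ii) There are $q^{hm_+}(v)_{m_+}$ choices for the first map, and then $q^{(h-m_+)m_-}$ second maps with the right pull-back. Such a map is injective if and only if it embeds the $(m_--\rho)$-dimensional kernel of the pairing in the $(h-m_+)$-dimensional annihilator of the first image. This holds for a proportion $(q^{m_+}v)_{m_--\rho}$ of them.
\end{proof}

\subsection{$Z(\cP)$ and its local factors}

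Let $\cA$ be a bundle and $\cQ\in H^0_+(S^2\cA(1))$, that is, an even quadratic form on $\cA^*$ with values in $\cO(1)$. A subsheaf $\cB\subseteq\cA$ \emph{carries} $\cQ$ if $\cQ$ is a section of $S^2\cB(1)$. In that case $\cQ$ induces a form, up to a scalar, on the fibre $M$ of $\cB^*$ at each place. At $0$ this fibre is the orthogonal sum of its even and odd parts $M_+$ and $M_-$. At $\infty$, where $\cO(1)$ is odd, the form is a bilinear map $M_+\times M_-\to\F_q$, of rank $\rho$ say.

\begin{definition}\label{def:Z}
With this notation we put
\[
P_0(\cB)=P(M_+;u_1)P(M_-;u_2),\qquad P_\infty(\cB)=(u)_{\rk\cB-\rho},\qquad P_x(\cB)=P(M;u^{\deg x})\quad(x\neq0,\infty),
\]
and
\[
\wt(\cB)=\|\cB\|\,\|\cB(1)\|\,q^{-\chi_+(S^2\cB(1))},\qquad
\cZ(\cA,\cQ)=\sum_{\cB\text{ carries }\cQ}\wt(\cB)\prod_xP_x(\cB).
\]
\end{definition}

If $\cB$ has rank $w$, degree $-d$ and traces $\theta=\tr_0\cB$, $\theta'=\tr_\infty\cB$, then \eqref{eq:rr} gives
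\begin{equation}\label{eq:wt}
\wt(\cB)=q^{\frac12(w+1)(d-w)-\frac18(\theta^2-\theta'^2)}\,u_1^{d-\frac32w-\frac12\theta}\,u_2^{d-\frac32w+\frac12\theta}.
\end{equation}
The number $d$ is bounded below and each value occurs finitely often. Hence $\cZ$ is a monomial times a formal power series. Grouping the $\cB$ by their saturation $\cU$, we find
\begin{equation}\label{eq:euler}
\cZ(\cA,\cQ)=\sum_{\cU}\wt(\cU)\prod_xb_x(\cU),\qquad b_x(\cU)=\sum_{\cB}\frac{\wt(\cB)}{\wt(\cU)}P_x(\cB).
\end{equation}
Here $\cU$ runs over the subbundles carrying $\cQ$, and $\cB$ over the subsheaves of $\cU$ that carry $\cQ$ and agree with $\cU$ away from $x$. These $\cB$ correspond to the overlattices of $\cU_x^*$ on which $\cQ$ is integral. If $\cQ$ has trivial radical over $\F_q(z)$, then only $\cU=\cA$ occurs and \eqref{eq:euler} is a single Euler product.

\begin{definition}
A \emph{pair} $\cP$ of dimension $(j_1,j_2)$ is a quadratic form $Q_1(v_1)+Q_2(v_2)+B(v_1,v_2)$ on an external direct sum $\pi_1\oplus\pi_2$, where $\dim\pi_i=j_i$ and $B$ is bilinear. We put $j=j_1+j_2$. Let $\cA=(\pi_1\oplus\pi_2)^*\otimes\cO$, with $\pi_1$ even and $\pi_2$ odd, and let $\cQ=s(Q_1+Q_2)+tB$. We define
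\[
Z(\cP)=\cZ(\cA,\cQ)/\wt(\cA).
\]
Two subspaces $\pi_1,\pi_2$ of a quadratic space define the pair $Q(v_1+v_2)$.
\end{definition}

At the places $x\neq0,\infty$, the form on the even part of $\cA^*$ is $Q_1+y(Q_2+B)$.

We need a second description of $b_x$. Fix a non-trivial additive character $\psi$ of $\F_q$. A \emph{principal part for $\cU$} is a family $R=(R_x)$, almost all zero, of even local rational sections of $(S^2\cU)^*\otimes\cM$ modulo regular ones. It acts as a symmetric map from $\cU$ to the principal parts of $\cU^*\otimes\cM$. We denote the kernel by $\cU_R$ and put $u^R=\|\cU_R\|/\|\cU\|$. Thus the exponents of $u_1$ and $u_2$ in $u^R$ are the even and odd dimensions of $\cU/\cU_R$. The residue pairing $\langle\cdot,\cdot\rangle$ identifies the principal parts at $x$ with the characters of the even part of $S^2\cU(1)_x$.

\begin{lemma}\label{lem:local}
We have $b_x(\cU)=\sum_R\psi(\langle R,\cQ\rangle)u^R$, where $R$ runs over the principal parts supported at $x$.
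\end{lemma}
\begin{proof}
We let $\cQ$ vary over the even part of $S^2\cU(1)_x$. On both sides the number of terms of a given degree, and their coefficients, grow at most exponentially. So both sides converge for small $u_1,u_2$, uniformly in $\cQ$, and are continuous in $\cQ$. It suffices to compare them at $u_i=q^{-h_i}$ for all large $h_1,h_2$.

Put $h=h_1+h_2$. Choose $\lambda_1,\dots,\lambda_h\in\cU_x$ and $\lambda'_1,\dots,\lambda'_h\in\cU(1)_x$ independently for Haar measure, the first $h_1$ of each kind even and the others odd. We show that both sides are the density of the random form $\sum_i\lambda_i\lambda_i'$ with respect to Haar probability measure.

The mean of $\psi(-\langle R,\lambda_i\lambda'_i\rangle)$ over $\lambda'_i$ is $1$ if $\lambda_i\in\cU_R$, and $0$ otherwise. Hence the Fourier coefficient at $R$ is $u^R$, and the right-hand side is the density.

Trivialise $\cO(1)_x$ by a homogeneous generator. Almost surely the $2h$ elements generate a sublattice of finite index. They all lie in a given sublattice $\cB_x$ with probability $\|\cB\|\|\cB(1)\|/(\|\cU\|\|\cU(1)\|)$. Condition on this. They then generate $\cB_x$ if and only if their reductions define an injective map on the fibre of $\cB^*$. By Lemma \ref{lem:P}, this event contributes the density $P_x(\cB)$ to the distribution of the reduced form. At a generating tuple, the differential of $\sum_i\lambda_i\lambda'_i$ maps onto the even part of $S^2\cB(1)_x$. By Hensel's lemma all lifts of a reduced form are therefore equally likely, and the event contributes the density $P_x(\cB)$ on that group. This group has index $q^{\chi_+(S^2\cU(1))-\chi_+(S^2\cB(1))}$ in the even part of $S^2\cU(1)_x$. Multiplying the three factors gives the term of $\cB$ in $b_x(\cU)$.
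\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{definition}
Let $\pi_1,\pi_2$ be subspaces of a quadratic space $V$, and let $G$ be a quadratic space of dimension $k$. Then $\gamma_G^{d_1,d_2}(V;\pi_1,\pi_2)$ is the number of subspaces $\sigma\cong G$ of $V$ with $\dim(\sigma\cap\pi_i)=d_i$ for $i=1,2$. For $G=0^k$ we denote it by $\tau_k^{d_1,d_2}(V;\pi_1,\pi_2)$.

For a pair $\cP$, we let $f_{a,b}(\cP)$ be the number of choices of an $a$-space $A_1\subseteq\pi_1$ and a $b$-space $A_2\subseteq\pi_2$ for which $A_1\oplus A_2$ is totally singular. We always write $r=a+b$.
\end{definition}

\noindent\textbf{Structure of the proof.} The central step is the determination of $f_{a,b}$ in Theorem \ref{th:f}. In Lemma \ref{lem:fourier} we write $\cZ$ as a Fourier coefficient of a series attached to symplectic bundles. Very few bundles occur, which forces $Z(\cP)$ to be a universal linear combination of the $f_{a,b}(\cP)$ (Lemma \ref{lem:shape}). A recursion relation (Lemma \ref{lem:rec}) then gives the coefficients. Finally, M\"obius inversion leads from $f$ to $\tau$ and from $\tau$ to $\gamma$.

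\medskip
Let $\Xi(\cA)=H^1_+((S^2\cA)^*\otimes\cM)$. This is the dual of $H^0_+(S^2\cA(1))$, and also the group of principal parts for $\cA$ modulo those of global rational sections. Represent $\xi\in\Xi(\cA)$ by $R$. Let $\cE_\xi$ be the sheaf of rational sections $(v,\lambda)$ of $(\cA^*\otimes\cM)\oplus\cA$ for which $\lambda$ and $v+R\lambda$ are regular. It is an extension
\begin{equation}\label{eq:ext}
0\to\cA^*\otimes\cM\to\cE_\xi\to\cA\to0,
\end{equation}
and $v(\lambda')-v'(\lambda)$ is a perfect alternating form on it with values in $\cM$. Changing $R$ by a rational section gives an isomorphic symplectic bundle. We put $E(\xi)=\sum_{\cL}\|\cL\|$, summed over the Lagrangian subbundles $\cL$ of $\cE_\xi$.

\begin{lemma}\label{lem:fourier}
We have
\[
\cZ(\cA,\cQ)=\frac{\|\cA(1)\|}{|\Xi(\cA)|}\sum_{\xi\in\Xi(\cA)}\psi(\langle\xi,\cQ\rangle)E(\xi).
\]
\end{lemma}
\begin{proof}
A Lagrangian subbundle is determined by its generic fibre. This has the form $\{(v,\lambda)\mid\lambda\in\cU,\ v|_\cU=S\lambda\}$ for a unique subbundle $\cU\subseteq\cA$ and a unique even rational section $S$ of $(S^2\cU)^*\otimes\cM$. Let $R'$ be the principal part $S+R|_\cU$. Then $\cL$ is an extension of $\cU_{R'}$ by $(\cA/\cU)^*\otimes\cM$, so that
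\[
\|\cA(1)\|\,\|\cL\|=\|\cU\|\,\|\cU(1)\|\,u^{R'}.
\]
As $S$ varies, $R'$ runs through the principal parts with class $\xi|_\cU$, each $|H^0_+((S^2\cU)^*\otimes\cM)|$ times.

The restriction $\Xi(\cA)\to\Xi(\cU)$ is dual to the inclusion of $H^0_+(S^2\cU(1))$ in $H^0_+(S^2\cA(1))$. So it is surjective, and $\cQ$ annihilates its kernel if and only if $\cU$ carries $\cQ$. The contribution of $\cU$ to the right-hand side is therefore zero unless $\cU$ carries $\cQ$. In that case it is
\[
\|\cU\|\,\|\cU(1)\|\,q^{\chi_+((S^2\cU)^*\otimes\cM)}\sum_{R'}\psi(\langle R',\cQ\rangle)u^{R'}=\wt(\cU)\prod_xb_x(\cU),
\]
by Serre duality and Lemma \ref{lem:local}. Now use \eqref{eq:euler}.
\end{proof}

For $c\in\{0,1\}$, let $\cA^c_{j_1,j_2}$ be the direct sum of $j$ line bundles of degree $-c$, of which $j_1$ are even and $j_2$ are odd at $\infty$. The bundle of a pair is $\cA^0_{j_1,j_2}$.

\begin{lemma}\label{lem:shape}
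There are unique series $e^{j_1,j_2}_{a,b}$, with $0\leq a\leq j_1$ and $0\leq b\leq j_2$, such that
\begin{equation}\label{eq:shape}
Z(\cP)=\sum_{a,b}q^{\binom{r+1}2}f_{a,b}(\cP)\,e^{j_1,j_2}_{a,b}
\end{equation}
for all pairs $\cP$ of dimension $(j_1,j_2)$. Moreover, $e^{j_1,j_2}_{j_1,j_2}=u^j\cZ(\cA^1_{j_1,j_2},0)$.
\end{lemma}
\begin{proof}
Take $\cA=\cA^0_{j_1,j_2}$. Then $\Xi(\cA)$ is the dual of the space of quadratic forms on $\pi_1\oplus\pi_2$, and Lemma \ref{lem:fourier} reads
\[
Z(\cP)=u_1^{j_1}u_2^{j_2}\sum_\xi\psi(\langle\xi,\cQ\rangle)E(\xi).
\]
The \emph{support} of $\xi$ is the smallest subspace $A_1\oplus A_2$, with $A_i\subseteq\pi_i$, such that $\xi$ factors through restriction to it. Its annihilator is spanned by the homogeneous linear forms $\lambda$ such that $\xi$ kills all multiples of $\lambda$. By the cohomology sequence of \eqref{eq:ext}, this annihilator is $H^0(\cE_\xi)$.

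We claim that $E(\xi)$ depends only on the dimensions of the two parts of the support. Write $\cE_\xi=\cE'\oplus\cE''$, where $\cE'$ is a sum of line bundles of degree at least $-1$ and $\cE''$ a sum of line bundles of degree at most $-2$. Since $\deg\cM=-3$, self-duality shows that both have rank $j$, and $\cE'$ is isotropic. Hence $\cE''\cong\cE'^*\otimes\cM$. The form on $\cE''$ is $N-N^T$ for a strictly upper triangular matrix $N$ of sections. The graph of the map $\cE''\to\cE'$ corresponding to $-N$ is an isotropic complement of $\cE'$. So the symplectic bundle is determined by $\cE'$.

As $H^0(\cE_\xi(-1))=0$, the summands of $\cE'$ have degree $0$ or $-1$. Those of degree $0$ are determined by $H^0(\cE_\xi)$. Since $\cM$ is even at $\infty$, we have $2\tr_\infty\cE'=\tr_\infty\cE_\xi=2\tr_\infty\cA$, and this determines the other summands. The claim follows.

By M\"obius inversion there are now unique $e_{a,b}$ with $u_1^{j_1}u_2^{j_2}E(\xi)=\sum e_{\dim A_1,\dim A_2}$, summed over all $A_1\oplus A_2$ containing the support of $\xi$. The sum of $\psi(\langle\xi,\cQ\rangle)$ over the $\xi$ supported in $A_1\oplus A_2$ is $q^{\binom{r+1}2}$ if this space is totally singular, and $0$ otherwise. This proves \eqref{eq:shape}. Every $A_1\oplus A_2$ occurs as a support, so uniqueness follows by Fourier inversion.

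If $\xi$ has full support, then $\cE'\cong\cA^1_{j_1,j_2}$. We have $\Xi(\cA^1_{j_1,j_2})=0$, and Lemma \ref{lem:fourier} for this bundle gives $\cZ(\cA^1_{j_1,j_2},0)=u_1^{-j_2}u_2^{-j_1}E(\xi)$. This is the last assertion.
\end{proof}

We define operators $T_1,T_2$ and a rational function $\Theta$ by
\[
T_i\phi=\frac{(1-u_i)(1+qu_i)}{u_i}\,\phi\big|_{u_i\mapsto qu_i},\qquad
\Theta=\frac{(1+q^{j_2+1}u)(1-qu)(1-q^3u^2)}{(1+qu)(1-q^2u)(1-q^{j+1}u^2)(1-q^{j+2}u^2)}.
\]

\begin{lemma}\label{lem:rec}
Let $j_1\geq1$, $\cA=\cA^c_{j_1-1,j_2}$ and $\cQ\in H^0_+(S^2\cA(1))$. Regard $\cA$ as a summand of $\cA^c_{j_1,j_2}$, and put $\cZ=\cZ(\cA,\cQ)$. Then
\[
\cZ(\cA^c_{j_1,j_2},\cQ)=\cZ+q^{j_1-1}(qu)^{c-1}\Theta\cdot\left(T_{1+c}+q^{j_2+1}uT_{2-c}\right)\cZ.
\]
\end{lemma}
\begin{proof}
Write $\cA^c_{j_1,j_2}=\cA\oplus\cI_0$. For a subsheaf $\cB$, let $\cB_1=\cB\cap\cA$ and let $\cI$ be its projection to $\cI_0$. As $\cB_1$ is a subbundle of $\cB$, the sheaf $\cB$ carries $\cQ$ if and only if $\cB_1$ does. The terms with $\cI=0$ add up to $\cZ$.

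Fix $\cI\neq0$ and let $\eps=\tr_0\cI$. Each fibre of $\cB^*$ is the fibre of $\cB_1^*$ with one radical vector added, which at $0$ has parity $\eps$. By \eqref{eq:zeta} and \eqref{eq:P}, we obtain $\prod_xP_x(\cB)$ from $\prod_xP_x(\cB_1)$ by substituting $u_\eps\mapsto qu_\eps$ and multiplying by
\[
(1-u_\eps)(1+qu_\eps)\,\frac{(1-qu)(1-q^3u^2)}{(1+qu)(1-q^2u)}.
\]
The $\cB$ with given $\cB_1$ and $\cI$ correspond to the even maps $\cI\to\cA/\cB_1$. Since $H^1(\cI^*\otimes\cA)=0$, there are $q^{\chi_+(\cI^*\otimes\cA)-\chi_+(\cI^*\otimes\cB_1)}$ of them. The natural filtration of $S^2\cB$ shows that each has weight
\[
\wt(\cB_1)\wt(\cI)\,q^{-\chi_+(\cI\otimes\cB_1(1))}.
\]
Let $w,d,\theta$ be the invariants of $\cB_1$ in \eqref{eq:wt}. By \eqref{eq:rr},
\[
\chi_+(\cI^*\otimes\cB_1)+\chi_+(\cI\otimes\cB_1(1))=\tfrac32w-d+\tfrac12\eps\theta,
\]
which is the exponent of $u_\eps^{-1}$ in $\wt(\cB_1)$. So the total weight of these $\cB$ is $\wt(\cI)q^{\chi_+(\cI^*\otimes\cA)}$ times $\wt(\cB_1)|_{u_\eps\mapsto qu_\eps}$.

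Finally, $\cI\subseteq\cI_0$ is given by a binary form $t^ls^{l'}g(s^2,t^2)$, up to a scalar, with $l,l'\in\{0,1\}$. Here $\eps=(-1)^{c+l}$, and \eqref{eq:rr} and \eqref{eq:wt} give
\[
\wt(\cI)\,q^{\chi_+(\cI^*\otimes\cA)}=q^{j_1-1}(qu)^{c-1}u_\eps^{-1}(q^{j_2+1}u)^{l+l'}(q^{j+1}u^2)^{\deg g}.
\]
We sum over $l$, $l'$ and $g$, using $\sum_gv^{\deg g}=1/((1-v)(1-qv))$.
\end{proof}

\begin{theorem}\label{th:f}
The series in \eqref{eq:shape} are
\begin{equation}\label{eq:e}
e^{j_1,j_2}_{a,b}=\frac{(q^2u^2)_j}{(-qu)_{j_1}(-qu)_{j_2}}\cdot\frac{u_1^au_2^b\,(u_1)_{j_1-a}(u_2)_{j_2-b}(-qu_1)_b(-qu_2)_a}{(q^2u)_r}.
\end{equation}
For every pair $\cP$ of dimension $(j_1,j_2)$ and all $0\leq a\leq j_1$, $0\leq b\leq j_2$, we have
\begin{equation}\label{eq:f}
f_{a,b}(\cP)=q^{-\binom{r+1}2}\,[u_1^au_2^b]\ \frac{(-qu)_{j_1}(-qu)_{j_2}(q^2u)_{r-1}\ Z(\cP)}{(q^2u^2)_{j-1}(u_1)_{j_1-a+1}(u_2)_{j_2-b+1}(-qu_1)_b(-qu_2)_a},
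\end{equation}
where $[u_1^au_2^b]$ denotes the coefficient of $u_1^au_2^b$.
\end{theorem}
\begin{proof}
We use induction on $j$. For $j=0$ we have $Z=1$. For $j\geq1$ we may assume $j_1\geq1$, since a parity shift interchanges the indices $1$ and $2$. Let $\cP$ have dimension $(j_1-1,j_2)$, and obtain $\cP^+$ by adding to $\pi_1$ a coordinate on which the form does not depend. Then $f_{a,b}(\cP^+)=q^af_{a,b}(\cP)+f_{a-1,b}(\cP)$. As $\wt(\cA^0_{j_1,j_2})=q^{-\binom{j+1}2}u^{-j}u_1^{-j_1}u_2^{-j_2}$, Lemma \ref{lem:rec} with $c=0$ becomes
\[
Z(\cP^+)=q^juu_1Z(\cP)+u_1\Theta\cdot(T_1+q^{j_1}uT_2)Z(\cP).
\]
The uniqueness in Lemma \ref{lem:shape} now gives, for $a<j_1$,
\begin{equation}\label{eq:r0}
q^ae^{j_1,j_2}_{a,b}+q^{r+1}e^{j_1,j_2}_{a+1,b}=q^juu_1e^{j_1-1,j_2}_{a,b}+u_1\Theta\cdot(T_1+q^{j_1}uT_2)e^{j_1-1,j_2}_{a,b}.
\end{equation}
Lemma \ref{lem:rec} with $c=1$ and the last assertion of Lemma \ref{lem:shape} give
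\begin{equation}\label{eq:r1}
e^{j_1,j_2}_{j_1,j_2}=ue^{j_1-1,j_2}_{j_1-1,j_2}+u\Theta\cdot(q^{-j_2}T_2+quT_1)e^{j_1-1,j_2}_{j_1-1,j_2}.
\end{equation}
Equation \eqref{eq:r1} determines $e^{j_1,j_2}_{j_1,j_2}$. Equation \eqref{eq:r0} then allows us to lower $a$, and its mirror image allows us to lower $b$. So these relations determine all $e^{j_1,j_2}_{a,b}$. The expression \eqref{eq:e} is invariant under the mirror symmetry, and in Appendix \ref{ap:rec} we verify that it satisfies \eqref{eq:r0} and \eqref{eq:r1}. In Appendix \ref{ap:inv} we invert \eqref{eq:shape}, which gives \eqref{eq:f}.
\end{proof}

Now let $\pi_1,\pi_2$ be subspaces of an $n$-dimensional quadratic space $V$. Suppose that $W$ is a totally singular $w$-space with $\dim(W\cap\rad V)=i$. Then $W^\perp/W$ is a $(\dim\rad V-i)$-singular space of dimension $n-2w+i$ and of the same type as $V$. So the number of totally singular $k$-spaces through $W$ is
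\[
\beta_k(w,i)=t_{k-w}(W^\perp/W).
\]
We set $\beta_k(w,i)=0$ if there is no such $W$.

Let $\Sigma:\pi_1\oplus\pi_2\to V$ be the addition map and $\Delta=\Sigma^{-1}(\rad V)$. If $V$ is non-singular, then $\Delta$ is a copy of $\pi_1\cap\pi_2$. For a subspace $D\subseteq\Delta$ we put
\[
\beta_{k,r}(D)=\sum_{D'\subseteq D}\mu_{\dim D-\dim D'}\,\beta_k(r-\dim D'+\dim\Sigma D',\ \dim\Sigma D').
\]
Let $D_i\subseteq\pi_i$ be the projections of $D$. We call $D$ \emph{admissible} if $D_1+D_2$ is totally singular. In that case $Q(v_1+v_2)$ defines a pair $\cP_D$ on the two spaces $(\pi_i\cap(D_1+D_2)^\perp)/D_i$.

\begin{theorem}\label{th:main}
Let $\pi_1,\pi_2$ be any subspaces of any quadratic space $V$ over $\F_q$, let $G$ be any quadratic space of dimension $k$, and let $d_1,d_2\geq0$. Then
\begin{equation}\label{eq:tau}
\tau_k^{d_1,d_2}(V;\pi_1,\pi_2)=\sum_{D}\ \sum_{a\geq d_1,\,b\geq d_2}\mu_{a-d_1}\mu_{b-d_2}\gs a{d_1}\gs b{d_2}\beta_{k,a+b}(D)\,f_{a-\dim D_1,\,b-\dim D_2}(\cP_D),
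\end{equation}
where $D$ runs over the admissible subspaces, and $f$ is given by \eqref{eq:f} and is zero outside the range stated there. Furthermore,
\begin{equation}\label{eq:gamma}
\gamma_G^{d_1,d_2}(V;\pi_1,\pi_2)=\frac1{|\mathrm O(G)|}\sum_{C}\ \sum_{A\subseteq G/C}\mu_c\,\mu_{k-c-\dim A}\ \tau_{k-c}^{d_1-c,\,d_2-c}(V\perp A^-;\pi_1\oplus A,\pi_2\oplus A),
\end{equation}
where $C$ runs over the subspaces of $\rad G$ of dimension $c\leq\min(d_1,d_2)$.
\end{theorem}
\begin{proof}
The sum of $\mu_{a-d}\gs ad$ over all subspaces of a vector space, where $a\geq d$ is the dimension of the subspace, is $1$ if the space has dimension $d$ and $0$ otherwise. We apply this to $\sigma\cap\pi_1$ and $\sigma\cap\pi_2$. It shows that $\tau_k^{d_1,d_2}$ is the sum, over all totally singular $A_1\oplus A_2$, of $\mu_{a-d_1}\mu_{b-d_2}\gs a{d_1}\gs b{d_2}$ times the number of totally singular $k$-spaces through $W=A_1+A_2$.

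Put $D'=(A_1\oplus A_2)\cap\Delta$. Then $\dim W=r-\dim D'+\dim\Sigma D'$ and $W\cap\rad V=\Sigma D'$. By M\"obius inversion, the number of totally singular $k$-spaces through $W$ is $\sum_{D\subseteq D'}\beta_{k,r}(D)$. The condition $D\subseteq A_1\oplus A_2$ means that $D_i\subseteq A_i$ for $i=1,2$. It forces $D$ to be admissible, and the choices of $(A_1/D_1,A_2/D_2)$ are counted by $f_{a-\dim D_1,b-\dim D_2}(\cP_D)$. This proves \eqref{eq:tau}.

The number $|\mathrm O(G)|\gamma_G^{d_1,d_2}$ counts the injective isometries $\phi:G\to V$ with $\dim\phi^{-1}(\pi_i)=d_i$. M\"obius inversion over the kernel reduces this to counting, with weight $\mu_c$, all isometries $G/C\to V$ for which the preimage of $\pi_i$ has dimension $d_i-c$. Their graphs are the totally singular $(k-c)$-spaces of $V\perp(G/C)^-$ that project onto $G/C$ and meet $\pi_i\oplus G/C$ in dimension $d_i-c$. M\"obius inversion over the image $A$ of the projection gives \eqref{eq:gamma}.
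\end{proof}

A term of \eqref{eq:gamma} depends only on $c$ and the isometry class of $A$, so the multiplicities of the terms are classical Anzahl numbers. Theorem \ref{th:f} also solves the corresponding problem for two forms.

\begin{theorem}\label{th:forms}
Let $Q,Q'$ be quadratic forms on $V$, and let $G,G'$ be quadratic spaces of dimension $k$. For subspaces $A\subseteq G$ and $A'\subseteq G'$, consider the forms $\tilde Q=Q\perp A^-\perp0$ and $\tilde Q'=Q'\perp0\perp A'^-$ on $W=V\oplus A\oplus A'$. Put $m=\dim W$ and choose an injective isometry $\iota:(W,\tilde Q')\to H^m$. Let $\cP_{A,A'}$ be the pair formed by $(W,\tilde Q)$ and $H^m$, with $B(v,v')$ the polar form of $\iota v$ and $v'$. Put
\[
\tilde N(G,G')=\frac1{|\mathrm O(G)||\mathrm O(G')|}\sum_{A,A'}\mu_{k-\dim A}\,\mu_{k-\dim A'}\,\frac{f_{k,m}(\cP_{A,A'})}{\prod_{i=0}^{m-k-1}(q^i+1)}.
\]
For $k\leq\dim V$, the number of subspaces $\sigma$ with $Q|_\sigma\cong G$ and $Q'|_\sigma\cong G'$ is
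\[
N(G,G')=\sum_c\frac{q^{-c(k-c)}}{(q)_c}\,\tilde N(G_c,G'_c),
\]
summed over the $c\geq0$ for which we can write $G\cong G_c\perp0^c$ and $G'\cong G'_c\perp0^c$.
\end{theorem}
\begin{proof}
The map $\iota$ exists: write $\tilde Q'(v)=g(v,v)$ with $g$ bilinear, and send $v$ to $(v,g(v,\cdot))\in W\oplus W^*$. A totally singular $m$-space of $H^m$ is orthogonal to $\iota A_1$ if and only if it contains $\iota A_1$. A totally singular $k$-space lies in $\prod_{i=0}^{m-k-1}(q^i+1)$ such $m$-spaces. So the fraction in $\tilde N$ counts the $k$-spaces of $W$ on which both $\tilde Q$ and $\tilde Q'$ vanish.

By M\"obius inversion, the sum over $A,A'$ counts those $k$-spaces of $V\oplus G\oplus G'$ with this property that project onto both $G$ and $G'$. Hence $|\mathrm{GL}_k(q)|\tilde N(G,G')$ is the number of linear maps $\F_q^k\to V$ that pull $Q$ and $Q'$ back to forms isometric to $G$ and $G'$. We select the injective maps by M\"obius inversion over the kernel, using $\mu_c\gs kc|\mathrm{GL}_{k-c}(q)|/|\mathrm{GL}_k(q)|=q^{-c(k-c)}/(q)_c$.
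\end{proof}

\begin{remark}\label{rem:source}
Let $q$ be odd, let $V$ and its subspace $\sigma_0$ be non-singular, and let $Q'$ be the composition of $Q$ with the orthogonal projection onto $\sigma_0^\perp$. The sum $\pi+\sigma_0$ is direct and non-singular precisely when $Q'|_\pi$ is non-singular, and it is then isometric to $\sigma_0\perp Q'|_\pi$. Let $\alpha(M)$ be the number of subspaces of $V$ isometric to $M$. Fix any subspace $\pi$ and a non-singular $G'$. By Witt's theorem and double counting, there are
\[
\frac{\alpha(\sigma_0)}{\alpha(\pi)}\,N(Q|_\pi,G')
\]
subspaces $\sigma\cong\sigma_0$ for which $\pi+\sigma$ is direct and isometric to $\sigma_0\perp G'$. Summing over the isometry classes of the required types gives all the numbers in the main theorem of \cite{dv2}.
\end{remark}

\section{The proportion of subspaces disjoint from two subspaces in general position}\label{sec:prop}

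In this section $q$ is odd, $V$ is non-singular, and $\pi_1,\pi_2$ are non-singular subspaces of dimension $m\geq1$, with orthogonal projections $p_1,p_2$. Among the subspaces isometric to $G$, the proportion disjoint from both $\pi_1$ and $\pi_2$ is $\gamma_G^{0,0}/\alpha(G)$. We make its numerator explicit.

\begin{definition}
The subspaces $\pi_1,\pi_2$ are in \emph{general position} if the map $p_2p_1$ on $\pi_2$ has $m$ distinct eigenvalues over $\overline{\F}_q$, none of them $0$ or $1$. We then let $F(y)$ be the characteristic polynomial of its inverse. For $e\geq0$ we put
\[
F_e=y^m(y^2-y)^eF(y),\qquad L_e(v)=\prod_{x\neq0,1,\infty}\left(1-\left(\tfrac{F_e}{x}\right)v^{\deg x}\right)^{-1},
\]
where $\left(\frac{\cdot}{x}\right)$ is the quadratic residue symbol.
\end{definition}

Let $C_e$ be the smooth projective curve $w^2=F_e(y)$; it depends only on the parity of $e$. Then $L_e$ is the numerator of the zeta function of $C_e$ multiplied by $\prod_{x\in\{0,1,\infty\}}(1-\eps_xv)$. Here $\eps_x=1$, $-1$ or $0$ according as $x$ is split, inert or ramified in $C_e$.

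For a non-singular space $U$, let $\cP^U$ be the pair defined by $\pi_1\perp U$ and $\pi_2\perp U$ in $V\perp U$.

\begin{theorem}\label{th:generic}
Let $\pi_1,\pi_2$ be in general position. For a non-singular $e$-space $U$ and $J=m+e$ we have
\begin{align*}
Z(\cP^U)&=P(\pi_1\perp U;u_1)\,P(\pi_2\perp U;u_2)\,(u)_J\ \frac{1-qu}{(1-u)^2}\prod_{l=1}^J\frac{1-q^{2l+1}u^2}{(1-q^{2l}u^2)^2}\ L_e(q^Ju)\\
&\qquad\cdot\sum_{l}t_l(U)\,(q^{2J+1}u^2)^l\,P\big((\pi_1+\pi_2)\perp U\perp H^l\perp0^{e-2l};u\big).
\end{align*}
For every quadratic space $G$ of dimension $k$ we have
\[
\gamma_G^{0,0}=\sum_{A\subseteq G}\frac{\mu_{k-\dim A}\,q^{k\dim\rad A}}{|\mathrm O(G)|}\sum_{a,b,\,c\leq d}t_d(U)\,\mu_{a+d}\,\mu_{b+d}\,\mu_{d-c}\gs dc\beta_k(r+2d-c,0)\,f_{a,b}(\cP^{U_d}),
\]
where $U=(A/\rad A)^-\cong U_d\perp H^d$, the number $\beta_k$ is taken in $V\perp U$, and $f_{a,b}$ is given by \eqref{eq:f}.

In particular, $\gamma_G^{0,0}$ is a linear combination of the coefficients of the numerators of the zeta functions of $C_0$ and $C_1$. The weights depend only on $q$ and the isometry classes of $V$, $\pi_1$, $\pi_2$, $\pi_1+\pi_2$ and $G$.
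\end{theorem}
\begin{proof}
Let $M_1,M_2,N$ be Gram matrices of $\pi_1$, of $\pi_2$ and of the pairing between them. Then $p_2p_1$ has matrix $M_2^{-1}N^TM_1^{-1}N$, so $N$ is invertible and
\[
(-1)^m\det\begin{pmatrix}M_1&yN\\yN^T&yM_2\end{pmatrix}=(\det N)^2y^mF(y).
\]
Setting $y=1$ shows that $\pi_1+\pi_2$ is direct and non-singular. The two copies of $U$ add the summand $yQ(w_1+w_2)+(1-y)Q(w_1)$ to the form $Q_1+y(Q_2+B)$. Hence this form has rank $2J$ and signed discriminant $F_e$, up to a constant square.

Thus \eqref{eq:euler} is a single product. The lattices at $0$ and $\infty$ are unimodular, and at $x\neq0,1,\infty$ the determinant has valuation at most $1$. None of these has a proper integral overlattice. The places $0$ and $\infty$ give the first three factors. For $x\neq0,1,\infty$ we get
\[
b_x=\frac{(1-u^{\deg x})\prod_{l=1}^J\left(1-(q^{2l}u^2)^{\deg x}\right)}{1-\left(\frac{F_e}x\right)(q^Ju)^{\deg x}},
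\]
and \eqref{eq:zeta} gives the rest of the first line.

At $x=1$ the lattice is $\Lambda=\Lambda_0\perp\Lambda_1$. Here $\Lambda_0$ is unimodular with reduction $(\pi_1+\pi_2)\perp U$, and $\Lambda_1$ is $U$ with its form scaled by $1-y$. An integral overlattice lies in the dual lattice, so it is $\Lambda+(1-y)^{-1}I$ for a subspace $I\subseteq U$. This lattice is integral if and only if $I$ is totally singular. If $\dim I=l$, its reduction is the space in the second line, and its relative weight is $(q^{2J+1}u^2)^l$ by \eqref{eq:wt}.

In \eqref{eq:gamma} only $C=0$ occurs. The term of $A$ counts graphs of isometries from $k$-spaces of $V$ to $A$, so factoring out $\rad A$ divides it by $q^{k\dim\rad A}$. In \eqref{eq:tau} for $V\perp U$, the admissible $d$-spaces $D$ correspond to the totally singular $d$-spaces of $U$, and $\cP_D\cong\cP^{U_d}$. This gives the formula for $\gamma_G^{0,0}$.

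Finally, the signs $\eps_0,\eps_1,\eps_\infty$ are determined by $m$, $e$ and the square classes of $F(0)$ and $F(1)$. These square classes are those of $(-1)^m\det M_1\det M_2$ and of the signed discriminant of $\pi_1+\pi_2$.
\end{proof}

The next example shows that the contribution of the curves does not cancel.

\begin{example}\label{ex:lines}
Let $V$ have dimension $4$ and type $\eps$, and let $\pi_1,\pi_2$ be lines of $\mathrm{PG}(3,q)$ in general position, of types $\delta_1,\delta_2$. The curve $C_1$ is the elliptic curve $w^2=y(y-1)F(y)$; let it have $q+1+a_1$ points. For $\zeta=\pm1$, the number of non-singular lines of type $\zeta$ that are skew to both $\pi_1$ and $\pi_2$ is
\begin{equation}\label{eq:lines}
\tfrac12\Big(q(q+1)(q^2-3q+3)-a_1+\zeta q\big((1+\eps)(q-1)^2-(\delta_1+\delta_2)(q-2-\eps)\big)\Big).
\end{equation}

To see this, take $\dim U=1$. Modulo $u_1^2$ and $u_2^2$, Theorem \ref{th:generic} gives
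\[
Z(\cP^U)\equiv(1-u_1)(1-u_2)\left(1+(q^3a_1-q^3-q^2-2q)u\right).
\]
So $f_{1,1}(\cP^U)=q+1+a_1$ by \eqref{eq:f}. This counts the transversals of $\pi_1$ and $\pi_2$ together with an isometry to $U^-$. Averaging over the two classes of $U$, we find that exactly $q+1+a_1$ transversals are singular. Every point lies on $q+1$ singular lines. Hence, of the $|\mathrm{GL}_2(q)|$ lines skew to both $\pi_i$, exactly $(q+1)(q^2+1)-2(q+1)^2+q+1+a_1$ are singular. This gives the sum of \eqref{eq:lines} over $\zeta$.

For the difference we count singular points on these lines. There are $q^2+q-1+\eps q-\delta_1-\delta_2$ singular points outside $\pi_1\cup\pi_2$, each on $q^2-q$ of the lines. No transversal is totally singular, since it would give a singular eigenvector of the self-adjoint map $p_2p_1$, whose eigenvalues are simple. So $(1+\eps)(q-1-\delta_1-\delta_2)$ of the lines are totally singular. Such a line has $q+1$ singular points, any other singular line has one, and a non-singular line of type $\zeta$ has $1+\zeta$. Formula \eqref{eq:lines} follows.

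Now take $q=7$ and
\[
Q=x_1^2+2x_1x_3+2x_3^2+x_2^2+2x_2x_4+\kappa x_4^2,\qquad\pi_1=\langle e_1,e_2\rangle,\qquad\pi_2=\langle e_3,e_4\rangle,
\]
so that $F=(y-2)(y-\kappa)$. Both $\kappa=3$ and $\kappa=5$ give $(\eps,\delta_1,\delta_2)=(1,-1,1)$, but $a_1=0$ and $a_1=4$ respectively. The proportion of secant lines that are skew to $\pi_1$ and $\pi_2$ is $1120/1568$ in the first case and $1118/1568$ in the second.
\end{example}

\appendix
\section{Appendix: the calculations for Theorem \ref{th:f}}\label{ap}

In this appendix $e^{j_1,j_2}_{a,b}$ denotes the right-hand side of \eqref{eq:e}.

\subsection{Verifying \eqref{eq:r0} and \eqref{eq:r1}}\label{ap:rec}

Put $e=e^{j_1-1,j_2}_{a,b}$ and $\kappa=e/\big((1+q^{j_1}u)(1-q^{r+2}u)\big)$. Cancelling common factors, we find
\begin{align*}
u_1\Theta\, T_1e&=\kappa\,(q^a-q^{j_1-1}u_1)(1+q^{b+1}u_1),\\
u_2\Theta\, T_2e&=\kappa\,(q^b-q^{j_2}u_2)(1+q^{a+1}u_2),\\
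q^ae^{j_1,j_2}_{a,b}&=\kappa\,(1-q^{j+1}u^2)(q^a-q^{j_1-1}u_1)(1-q^{r+2}u),\\
e^{j_1,j_2}_{a+1,b}&=\kappa\,(1-q^{j+1}u^2)\,u_1(1+q^{a+1}u_2).
\end{align*}
The right-hand side of \eqref{eq:r0}, divided by $\kappa$, is therefore
\begin{align*}
&q^juu_1(1+q^{j_1}u)(1-q^{r+2}u)+(q^a-q^{j_1-1}u_1)(1+q^{b+1}u_1)+q^{j_1}u_1^2(q^b-q^{j_2}u_2)(1+q^{a+1}u_2)\\
&\qquad=(1-q^{j+1}u^2)\left(q^a+q^{r+1}u_1-q^{j_1-1}u_1(1-q^{r+2}u)\right).
\end{align*}
With $(a,b)=(j_1-1,j_2)$, the right-hand side of \eqref{eq:r1}, divided by $\kappa$, is
\begin{align*}
&u(1+q^{j_1}u)(1-q^{j+1}u)+u_1(1-u_2)(1+q^{j_1}u_2)+q^{j_1}uu_2(1-u_1)(1+q^{j_2+1}u_1)\\
&\qquad=(1-q^{j+1}u^2)\,u_1(1+q^{j_1}u_2).
\end{align*}
In both cases this is the left-hand side divided by $\kappa$.

\subsection{Verifying \eqref{eq:f}}\label{ap:inv}

Replace $Z(\cP)$ in \eqref{eq:f} by $e^{j_1,j_2}_{a',b'}$. We must show that the coefficient of $u_1^au_2^b$ is $1$ for $(a',b')=(a,b)$ and $0$ otherwise. We may assume that $g=a-a'$ and $h=b-b'$ are non-negative. The coefficient is then
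\[
[u_1^gu_2^h]\ (1-q^{j+1}u^2)\,(q^{j_1-a+1}u_1)_{g-1}(q^{j_2-b+1}u_2)_{h-1}\frac{(q^{a'+b'+2}u)_{g+h-1}}{(-q^{b'+1}u_1)_h(-q^{a'+1}u_2)_g}.
\]
For $g=h=0$ this is $1$. For $h=0<g$ we may set $u_2=0$, which leaves a polynomial of degree $g-1$, so the coefficient is $0$. The case $g=0<h$ is symmetric.

Let $g,h\geq1$. Put $z_1=-q^{b'+1}u_1$, $z_2=-q^{a'+1}u_2$, $x_1=q^{j_1-a-b'}$ and $x_2=q^{j_2-b-a'}$. We must show that
\begin{equation}\label{eq:van}
[z_1^gz_2^h]\ (1-q^{g+h-3}x_1x_2z_1^2z_2^2)\,(-x_1z_1)_{g-1}(-x_2z_2)_{h-1}\,K=0,\qquad K=\frac{(z_1z_2)_{g+h-1}}{(z_1)_h(z_2)_g}.
\end{equation}
We use the $q$-Pfaff--Saalsch\"utz formula \cite[(1.7.2)]{gr},
\[
\sum_{l=0}^i\frac{(q^{-i})_l(A)_l(B)_l}{(q)_l(C)_l(q^{1-i}AB/C)_l}\,q^l=\frac{(C/A)_i(C/B)_i}{(C)_i(C/AB)_i}.
\]
Expand the three factors of $K$ by the $q$-binomial theorem and take $A=q^{-i'}$, $B=q^{1-g-h}$, $C=q^{1-g-i'}$, treating $q^g$ and $q^h$ as indeterminates. This gives
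\[
K_{i,i'}=[z_1^iz_2^{i'}]K=q^{ii'}\frac{(q^{h-i'})_i(q^{g-i})_{i'}}{(q)_i(q)_{i'}}\qquad(i,i'\geq0).
\]
Now regard $x_1,x_2$ as variables, and put $i=g-m$ and $i'=h-m'$. The coefficient of $x_1^mx_2^{m'}$ in \eqref{eq:van} is
\[
q^{\binom m2+\binom{m'}2}\gs{g-1}{m}\gs{h-1}{m'}K_{i,i'}-q^{g+h-3+\binom{m-1}2+\binom{m'-1}2}\gs{g-1}{m-1}\gs{h-1}{m'-1}K_{i-1,i'-1}.
\]
Both terms vanish unless $m,m',i,i'\geq1$. In that case their quotient is
\[
q^{m+m'-2-(g+h-3)}\cdot\frac{(1-q^i)(1-q^{i'})}{(1-q^m)(1-q^{m'})}\cdot q^{i+i'-1}\frac{(1-q^m)(1-q^{m'})}{(1-q^i)(1-q^{i'})}=1.
\]
This proves \eqref{eq:van}, and with it \eqref{eq:f}.

\end{document}
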